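\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\de}{\delta}
\newcommand{\si}{\sigma}
\newcommand{\pa}{\partial}
\newcommand{\ka}{\kappa}
\newcommand{\eps}{\epsilon}
\newcommand{\ta}{\theta}
\newcommand{\om}{\omega}
\newcommand{\vp}{\varphi}

\begin{document}
\title{{\bf A short proof of the stability of the contact discontinuity for the Navier-Stokes-Poisson system with free boundary}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Liu, Yin and Zhu proved that a weak viscous contact wave of the one-dimensional Navier-Stokes-Poisson system with free boundary is asymptotically stable under small $H^1$ perturbations, for a general Boltzmann-type law of the electron density. We give a short, self-contained proof of their theorem, with a stability bound that is linear in the size of the data. The electric energy is taken to be minus the minimum of the convex functional whose Euler-Lagrange equation is the Poisson equation. Its time derivative cancels the work of the electric stress exactly. As a result, the proof needs no third-order expansion of the electron density, no uniform estimate of the time derivative of the potential, and no weighted estimate of the velocity.
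\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{The problem}
A viscous, heat-conducting gas of ions in its own electric field is modelled by the Navier-Stokes-Poisson (NSP) system
\begin{equation*}
\left\{\begin{aligned}
&\rho_t+(\rho u)_x=0,\\
&(\rho u)_t+(\rho u^2+p)_x=\rho\phi_x+\mu u_{xx},\\
&c_v\rho(\ta_t+u\ta_x)+pu_x=\mu u_x^2+\ka\ta_{xx},\\
&\phi_{xx}=\rho-\rho_e(\phi).
\end{aligned}\right.
\end{equation*}
Here $\rho,u,\ta$ are the density, velocity and temperature of the ions, $\phi$ is the potential, $p=R\rho\ta$ and $c_v=R/(\gamma-1)$. The numbers $R,\mu,\ka>0$ and $\gamma>1$ are constants. The electron density obeys the hypothesis of \cite{LYZ}:
\begin{description}
\item[$(\CA)$] $\rho_e$ is smooth on an interval $(\phi_m,\phi_M)\ni0$, with $\rho_e(0)=1$, $\rho_e>0$ and $\rho_e'<0$.
\end{description}
The Boltzmann relation $\rho_e=e^{-\phi}$ is the basic example.

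The gas lies to the right of a boundary that moves with it, and on which the stress, the temperature and the potential are prescribed. In the Lagrangian mass coordinate, with $v=1/\rho$ and $p=R\ta/v$, the problem is posed on $x>0$, $t>0$:
\begin{equation}\label{NSP}
\left\{\begin{aligned}
&v_t-u_x=0,\\
&u_t+p_x=\frac{\phi_x}{v}+\mu\Big(\frac{u_x}{v}\Big)_x,\\
&c_v\ta_t+pu_x=\mu\frac{u_x^2}{v}+\ka\Big(\frac{\ta_x}{v}\Big)_x,\\
&\Big(\frac{\phi_x}{v}\Big)_x=1-v\rho_e(\phi),
\end{aligned}\right.
\end{equation}
with boundary conditions
\begin{equation}\label{BC}
\ta(0,t)=\ta_-,\quad \Big(p-\mu\frac{u_x}{v}\Big)(0,t)=p_-,\quad \phi(0,t)=\phi_-,\quad \phi(+\infty,t)=\phi_+,
\end{equation}
and initial data
\begin{equation}\label{ID}
[v,u,\ta](x,0)=[v_0,u_0,\ta_0](x)\longrightarrow[v_+,u_+,\ta_+]\quad\text{as }x\to+\infty.
\end{equation}

\subsection{Quasineutral Euler equations and contact waves}
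Introduce the specific volume and the pressure of the electrons,
$$
v_e(\phi)=\frac1{\rho_e(\phi)},\qquad p_e(\phi)=-\int_0^\phi\rho_e(s)\,ds .
$$
By $(\CA)$ we have $v_e'>0$, $p_e''>0$ and $v_ep_e'=-1$. Put $E=\phi_x/v$. The Poisson equation reads $E_x=1+vp_e'(\phi)$. Multiplying it by $E$ puts the force in divergence form:
\begin{equation}\label{force}
E=-\Big(p_e(\phi)-\frac12E^2\Big)_x .
\end{equation}

The quasineutral Euler equations arise from \eqref{NSP} by dropping viscosity and heat conduction and replacing the Poisson equation by $v=v_e(\phi)$. Their total pressure is $p+p_e(\phi)$. Two constant states are therefore joined by a contact discontinuity when
\begin{equation}\label{RH}
u_-=u_+,\qquad v_\pm=v_e(\phi_\pm),\qquad p_-+p_e(\phi_-)=p_++p_e(\phi_+),\qquad\text{where } p_\pm=\frac{R\ta_\pm}{v_\pm}.
\end{equation}
This is the condition of \cite{LYZ}, whose function $p^\phi$ equals $p_e\circ v_e^{-1}$ up to a constant.

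Fix the right state. The function $v\mapsto R\ta/v+p_e(v_e^{-1}(v))$ has a negative derivative. Equating it to $p_++p_e(\phi_+)$ thus defines, for $\ta$ near $\ta_+$, a smooth function $v=f(\ta)$ with $f'>0$ and $v_\pm=f(\ta_\pm)$. Let $g(\ta)=c_v+R\ta f'(\ta)/f(\ta)$. For small $\de=|\ta_+-\ta_-|$, let $\ta^{cd}=\vartheta(x/\sqrt{1+t})$ be the self-similar solution of
\begin{equation}\label{diff}
g(\ta^{cd})\ta^{cd}_t=\ka\Big(\frac{\ta^{cd}_x}{f(\ta^{cd})}\Big)_x,\qquad \ta^{cd}(0,t)=\ta_-,\quad\ta^{cd}(+\infty,t)=\ta_+;
\end{equation}
see \cite{AP} and Lemma \ref{lem.wave}. The \emph{viscous contact wave} consists of $\ta^{cd}$ and
\begin{equation}\label{wave}
v^{cd}=f(\ta^{cd}),\qquad \phi^{cd}=v_e^{-1}(v^{cd}),\qquad u^{cd}=u_+-\int_x^{\infty}v^{cd}_t\,dy .
\end{equation}
With $p^{cd}=R\ta^{cd}/v^{cd}$, it satisfies
\begin{equation}\label{wave.eq}
v^{cd}_t=u^{cd}_x,\qquad p^{cd}+p_e(\phi^{cd})=\text{const},\qquad c_v\ta^{cd}_t+p^{cd}u^{cd}_x=\ka\Big(\frac{\ta^{cd}_x}{v^{cd}}\Big)_x .
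\end{equation}

\subsection{Main results}
By a solution we mean a strong solution: $v,\ta>0$, $\phi\in(\phi_m,\phi_M)$, and on each bounded time interval
$$
[v-v^{cd},u-u^{cd}]\in C_tH^1,\qquad[\ta-\ta^{cd},\phi-\phi^{cd}]\in C_tH^1_0,\qquad [u_{xx},\ta_{xx}]\in L^2_tL^2 .
$$
The last requirement gives a meaning to the trace of $u_x$ in \eqref{BC}.

\begin{theorem}\label{main}
Assume $(\CA)$, and fix $[v_+,u_+,\ta_+,\phi_+]$ with $\ta_+>0$, $\phi_+\in(\phi_m,\phi_M)$ and $v_+=v_e(\phi_+)$. There are $\eps_0\in(0,1]$ and $C_0>0$ with the following property. Let the left state satisfy \eqref{RH}, let $[v_0-v^{cd}(\cdot,0),u_0-u^{cd}(\cdot,0)]\in H^1$ and $\ta_0-\ta^{cd}(\cdot,0)\in H^1_0$, and suppose that
$$
\eps:=\big\|[v_0,u_0,\ta_0]-[v^{cd},u^{cd},\ta^{cd}](\cdot,0)\big\|_{H^1}+\de\le\eps_0 .
$$
Then \eqref{NSP}, \eqref{BC}, \eqref{ID} has a unique global solution. It satisfies
\begin{equation}\label{main.bd}
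\sup_{t\ge0}\big\|[v-v^{cd},u-u^{cd},\ta-\ta^{cd},\phi-\phi^{cd}](t)\big\|_{H^1}\le C_0\eps
\end{equation}
and
\begin{equation}\label{main.lim}
\lim_{t\to+\infty}\sup_{x\ge0}\big|[v-v^{cd},u-u^{cd},\ta-\ta^{cd},\phi-\phi^{cd}](x,t)\big|=0 .
\end{equation}
\end{theorem}

This is Theorem 1.1 of Liu-Yin-Zhu \cite{LYZ}, with the bound $C_0\eps$ in place of the larger $C_0\eps_0^{2/3}$.

\medskip
For the Navier-Stokes equations without a field, the free boundary problem was solved by Huang-Matsumura-Shi \cite{HMS}. On the whole line, Huang-Li-Matsumura \cite{HLM} treated a contact wave combined with rarefaction waves by means of a weighted space-time estimate. For the NSP system, Duan-Liu \cite{DL} proved the stability of rarefaction waves by expanding $\rho_e$ to third order around the wave. The proof in \cite{LYZ} uses this expansion, and its basic energy identity has thirty-one electric remainder integrals. It also needs an estimate for the time-differentiated Poisson equation, and a separate weighted argument for the critical integral $\iint(u-u^{cd})^2(\ta^{cd}_x)^2\,dxdt$. Ruan-Yin-Zhu \cite{RYZ} later added a rarefaction wave.

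More recent work concerns shocks and composite waves on the whole line, under the Boltzmann relation. See Duan-Liu-Zhang \cite{DLZ}, Kang-Kwon-Shim \cite{KKS} and Shim \cite{Sh} for the system without a temperature equation, and Duan-Li \cite{DLi}, Li-Yuan \cite{LY} and Bian-Shi-Xie \cite{BSX} for the full system. The identity \eqref{force} is a basic tool in this literature. The closest work to ours in method is \cite{DLi}, which records, for $\rho_e=e^{-\phi}$, both \eqref{force} and the conservation law for the electric energy; see also \cite{LY}. The stability proof of \cite{DLi} is carried out in $H^2$. Following \cite{KKS}, it adds correction terms to the relative entropy, and it uses time-differentiated Poisson estimates.

\medskip
Our proof rests on two choices. First, we use the exact relative form $W$ of the conserved electric energy, without expanding it; see \eqref{W}. The number $-W$ is the minimum of a convex functional whose Euler-Lagrange equation is the Poisson equation. Minimality bounds $W$ and the potential, and it removes the time derivative of the potential from $dW/dt$. What remains cancels the work of the stress in \eqref{force}, up to terms that carry a time derivative of the wave. The critical integral of \cite{LYZ} never arises.

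Second, we add the explicit boundary value of $v$ to the wave, so that all boundary conditions become homogeneous. The weighted terms are then controlled by Hardy's inequality, and the first-order estimates are those of a linear system with constant coefficients.

The individual tools are known. The boundary value of $v$, and the use of the boundary to control weighted terms, come from \cite{HMS,LYZ}. Exponentially decaying correctors were used by Hsiao-Liu \cite{HL}, and the multiplier in Step 2 below goes back to Kanel' \cite{Ka}. The variational form of the Poisson-Boltzmann equation is classical, and relative energies containing the field are standard in singular limits and weak-strong stability \cite{HK,GLT,CKS}. The contribution of this paper is to combine them into a short proof. No result of the papers cited above is needed in it.

\medskip
Section 2 contains the a priori estimate, and Section 3 deduces Theorem \ref{main}. The Appendix treats the wave, the Poisson equation and local existence.

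\medskip
\noindent{\it Notations.} Function spaces are taken over $\R_+=(0,\infty)$, and $\int$ means $\int_{\R_+}dx$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2$, and $\|\cdot\|_k$ for the norm of $H^k$. The positive constants $c$, $C$, and those implicit in $O(\cdot)$, depend only on $v_+,\ta_+,R,\gamma,\mu,\ka,\rho_e$ unless stated otherwise. We use freely the inequality $\|h\|_{L^\infty}^2\le2\|h\|\|h_x\|\le\|h\|_1^2$.

\section{The a priori estimates}
At $x=0$ we have $u_x=v_t$ and $R\ta=p_-v_-$, so the stress condition in \eqref{BC} is the linear equation $\mu v_t=-p_-(v-v_-)$. It is therefore equivalent to
$$
v(0,t)=v_-+ae^{-\lambda t},\qquad\text{where } a=v_0(0)-v_-,\quad\lambda=p_-/\mu .
$$
Note that $|a|\le\eps$. Set $\hat v=ae^{-\lambda t-x}$, and define the corrected wave and the perturbation by
$$
[V,U,\Theta,\Phi]=[v^{cd}+\hat v,\ u^{cd}+\lambda\hat v,\ \ta^{cd},\ \phi^{cd}],\qquad
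[\vp,\psi,\zeta,\si]=[v-V,\ u-U,\ \ta-\Theta,\ \phi-\Phi].
$$
Then $V_t=U_x$, $V(0,t)=v(0,t)$ and $\|[\vp,\psi,\zeta](0)\|_1\le C\eps$. Differentiating the second relation in \eqref{wave.eq} gives $R\Theta_x-\Phi_x=p^{cd}v^{cd}_x$. Hence \eqref{NSP}, \eqref{BC} is equivalent to
\begin{align}
&\vp_t=\psi_x,\label{pv}\\
&\psi_t=\frac1v\big(\mu\psi_{xx}+p\vp_x-R\zeta_x+\si_x\big)+F_1,\label{pu}\\
&c_v\zeta_t=\frac\ka v\zeta_{xx}-p\psi_x+F_2,\label{pt}\\
&E_x=1+vp_e'(\phi),\label{pp}\\
&\vp(0,t)=\psi_x(0,t)=\zeta(0,t)=\si(0,t)=0,\label{pbc}
\end{align}
where
$$
F_1=\frac{pV_x-p^{cd}v^{cd}_x+\mu U_{xx}}{v}-\mu\frac{u_xv_x}{v^2}-U_t,\qquad
F_2=\frac{\ka\Theta_{xx}+\mu u_x^2}{v}-\ka\frac{\ta_xv_x}{v^2}-pU_x-c_v\Theta_t .
$$

We measure the wave with the weight $\om=(1+t+x^2)^{-1/2}$. By Lemma \ref{lem.wave}, for $Z\in\{v^{cd},V,\Theta,\Phi\}$ and $1\le j+k\le2$,
\begin{equation}\label{wave.bd}
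|\pa_t^j\pa_x^kZ|\le C\eps\,\om^{2j+k},\qquad|\pa_t^j\pa_x^kU|\le C\eps\,\om^{2j+k+1},\qquad|\hat v|\le C\eps\,\om^3 .
\end{equation}
Scaling, and Hardy's inequality $\|h/x\|\le2\|h_x\|$, give
\begin{equation}\label{hardy}
\|\om^k\|=C(1+t)^{\frac14-\frac k2}\quad(k=1,2,3),\qquad\|\om h\|\le2\|h_x\|\quad(h\in H^1_0).
\end{equation}

The relative electric energy is
\begin{equation}\label{W}
W=-\int\Big\{\frac{\phi_x^2}{2v}+\si+v\big[p_e(\phi)-p_e(\Phi)\big]\Big\}.
\end{equation}
Lemma \ref{lem.P}, which is an elliptic statement at a fixed time, shows that if $\|\vp\|_1+\eps\le\nu$ and $\nu$ is small, then
\begin{gather}
\|\si\|_1\le C(\|\vp\|+\eps),\qquad -C\eps^2\le W\le C(\|\vp\|^2+\eps^2),\label{P1}\\
c\|\si_x\|_1^2\le(\vp_x,\si_x)+C\nu^2\|\vp_x\|^2+C\eps^2(1+t)^{-3/2}.\label{P2}
\end{gather}
By the Cauchy-Schwarz inequality, \eqref{P2} implies
\begin{equation}\label{P3}
\|\si_x\|_1\le C\|\vp_x\|+C\eps(1+t)^{-3/4}.
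\end{equation}

\begin{proposition}\label{ape}
There are $\nu,C_1>0$, independent of $T$ and $\eps$, such that every solution on $[0,T]$ with
\begin{equation}\label{aps}
N+\eps\le\nu,\qquad N:=\sup_{0\le t\le T}\|[\vp,\psi,\zeta](t)\|_1,
\end{equation}
satisfies
\begin{equation}\label{eng}
\sup_{0\le t\le T}\|[\vp,\psi,\zeta,\si](t)\|_1^2+\int_0^T\Big(\|\vp_x\|^2+\|[\psi_x,\zeta_x,\si_x]\|_1^2\Big)dt\le C_1^2\eps^2 .
\end{equation}
\end{proposition}

\begin{proof}
The small number $\nu<1$ will be fixed at the end, and until then no constant depends on it. By \eqref{aps} and \eqref{P1}, $[v,\ta,\phi]=[v_+,\ta_+,\phi_+]+O(\nu)$. Define $D=D(t)\ge0$ by
$$
D^2=\|\vp_x\|^2+\|[\psi_x,\zeta_x]\|_1^2+\frac{\eps^2}{\nu^2}(1+t)^{-4/3}.
$$
The last term is integrable in time, and it lets us count the errors of the wave as small multiples of $D$. Indeed, \eqref{pbc}, \eqref{wave.bd}, \eqref{hardy}, \eqref{P3} and $|E|\le C(|\si_x|+\eps\om)$ give
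\begin{equation}\label{list}
\eps\|\om^2\|\le C\nu D,\qquad\|\om[\vp,\zeta,\si,E,v_x]\|+\|[u_x,\si_x]\|_1\le CD,\qquad\|[v_x,u_x]\|\le C\nu .
\end{equation}
In particular,
\begin{equation}\label{rule}
\int\Big(\eps\om^2h^2+\eps\om^3|h|\Big)\le\eps\|\om h\|^2+\eps\|\om^2\|\|\om h\|\le C\nu D^2\qquad\text{for }h\in\{\vp,\zeta,\si,E\}.
\end{equation}

\medskip
\noindent{\bf Step 1.} {\it The zero-order estimate.}

Let $Q=p_e(\phi)-p_e(\Phi)-\frac12E^2$ be the relative electric stress. Since $v_t=u_x\in L^2(0,T;H^1)$, the Lipschitz bound \eqref{Lip} shows that $\si_t\in L^2(0,T;H^1_0)$. We need this only to differentiate \eqref{W}. The time derivative of the expression in braces in \eqref{W} is
$$
Q\psi_x+\big\{E\si_{xt}+[1+vp_e'(\phi)]\si_t\big\}+\CR,\qquad
\CR=QV_t+E\Phi_{xt}+v\big[p_e'(\phi)-p_e'(\Phi)\big]\Phi_t .
$$
By \eqref{pp}, the middle term is $(E\si_t)_x$, whose integral is zero. Every term of $\CR$ contains a time derivative of the wave, so \eqref{wave.bd} gives
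$$
\CR=\si\big[Vp_e'(\Phi)\big]_t+O(\eps\om^2)(\vp^2+\si^2+E^2)+O(\eps\om^3)|E| .
$$
The wave is quasineutral, so $Vp_e'(\Phi)=-1+\hat vp_e'(\Phi)$, and the first term is $O(\eps\om^3)|\si|$. Thus \eqref{rule} yields
\begin{equation}\label{dW}
\frac{dW}{dt}=-(Q,\psi_x)+O(\nu D^2).
\end{equation}

We turn to the fluid. Put $\bar p=R\Theta/V$. By \eqref{force} and \eqref{wave.eq}, the momentum and temperature equations can be written as
\begin{align*}
\psi_t+S_x&=-U_t,& S&=p-p^{cd}+Q-\mu\frac{u_x}{v},\\
c_v\zeta_t+p\psi_x&=\ka q_x+G,& q&=\frac{\ta_x}{v}-\frac{\Theta_x}{V},\qquad G=\mu\frac{u_x^2}{v}-(p-\bar p)U_x+O(\eps\om^3).
\end{align*}
The $O(\eps\om^3)$ term collects the contributions of $\hat v$. With $\Psi(s)=s-1-\ln s$, the usual relative entropy
$$
\eta=\frac12\psi^2+R\Theta\Psi\Big(1+\frac\vp V\Big)+c_v\Theta\Psi\Big(1+\frac\zeta\Theta\Big)
$$
is comparable to $\vp^2+\psi^2+\zeta^2$. Its partial derivatives in $V$ and $\Theta$, at fixed $[\vp,\psi,\zeta]$, are $O(\vp^2+\zeta^2)$. Hence
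$$
\eta_t=\psi\psi_t+\Big(\bar p-\frac{R\Theta}{v}\Big)\psi_x+c_v\frac\zeta\ta\zeta_t+O(\eps\om^2)(\vp^2+\zeta^2).
$$
Insert the two equations, use $R\Theta/v+p\zeta/\ta=p$, integrate by parts and add \eqref{dW}. This gives
\begin{equation}\label{id}
\begin{split}
\frac{d}{dt}\Big(\int\eta+W\Big)={}&(S-Q+\bar p-p,\psi_x)-\ka\big(q,(\zeta/\ta)_x\big)+(G,\zeta/\ta)\\
&+(S\psi)(0,t)-(U_t,\psi)+O(\nu D^2).
\end{split}
\end{equation}
The electric stress has cancelled in the first term. Indeed,
$$
S-Q+\bar p-p=-\mu\frac{\psi_x}{v}+O(\eps\om^2),\qquad q=\frac{\zeta_x}{v}+O(\eps\om|\vp|),\qquad\Big(\frac\zeta\ta\Big)_x=\frac{\Theta\zeta_x}{\ta^2}+O(\eps\om|\zeta|).
$$
By \eqref{list}, the first two terms on the right of \eqref{id} add up to at most $-c\|[\psi_x,\zeta_x]\|^2+C\nu D^2$. The third is $O(\nu D^2)$, by \eqref{rule} and $\|\zeta\|_{L^\infty}\|u_x\|^2\le C\nu D^2$.

For the boundary term, \eqref{BC} gives $S(0,t)=-\frac12E(0,t)^2$. We have $\|\psi\|_{L^\infty}\le C\min\{\nu,D^{1/2}\}$, and $\eps^2(1+t)^{-1}\le(\nu D)^{3/2}$ by the definition of $D$. Therefore
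$$
|(S\psi)(0,t)|\le C\|\psi\|_{L^\infty}\big(\|\si_x\|_1^2+\eps^2(1+t)^{-1}\big)\le C\nu D^2 .
$$
Finally, $|(U_t,\psi)|\le C\eps\|\om^3\|N$. Altogether,
\begin{equation}\label{e0}
\frac{d}{dt}\Big(\int\eta+W\Big)+c\|[\psi_x,\zeta_x]\|^2\le C\nu D^2+C\eps N(1+t)^{-5/4}.
\end{equation}

\medskip
\noindent{\bf Step 2.} {\it Dissipation of $\vp_x$.}

By \eqref{wave.bd},
$$
|F_1|+|F_2|\le C\Big(\eps\om\big(|\vp|+|\zeta|+|v_x|\big)+\eps\om^2+\big(|u_x|+|\zeta_x|\big)\big(|v_x|+|u_x|\big)\Big).
$$
Since $\|[u_x,\zeta_x]\|_{L^\infty}\le CD$, \eqref{list} gives $\|[F_1,F_2]\|\le C\nu D$. Replacing the coefficients in \eqref{pu} and \eqref{pt} by their values at the right state costs another $C\nu D$ in $L^2$. Thus
\begin{align}
v_+\psi_t-\mu\psi_{xx}&=p_+\vp_x-R\zeta_x+\si_x+G_1,\label{lu}\\
c_vv_+\zeta_t-\ka\zeta_{xx}&=-R\ta_+\psi_x+G_2,\label{lt}
\end{align}
with $\|[G_1,G_2]\|\le C\nu D$. Take the inner product of \eqref{lu} with $-\vp_x$. Using $\vp_{xt}=\psi_{xx}$ and $\psi_x(0,t)=0$, we obtain
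$$
\frac{d}{dt}\Big(\frac\mu2\|\vp_x\|^2-v_+(\psi,\vp_x)\Big)+p_+\|\vp_x\|^2+(\vp_x,\si_x)=v_+\|\psi_x\|^2+(R\zeta_x-G_1,\vp_x).
$$
By \eqref{P2}, $(\vp_x,\si_x)\ge-C\nu^2D^2$. Hence
\begin{equation}\label{e1}
\frac{d}{dt}\Big(\frac\mu2\|\vp_x\|^2-v_+(\psi,\vp_x)\Big)+c\|\vp_x\|^2\le C\|[\psi_x,\zeta_x]\|^2+C\nu D^2 .
\end{equation}

\medskip
\noindent{\bf Step 3.} {\it Higher order estimates and conclusion.}

Take the inner products of \eqref{lu} with $-\psi_{xx}$ and of \eqref{lt} with $-\zeta_{xx}$. By \eqref{pbc} there are no boundary terms, and \eqref{P3} bounds $\si_x$. So
\begin{equation}\label{e2}
\frac{v_+}{2}\frac{d}{dt}\big(\|\psi_x\|^2+c_v\|\zeta_x\|^2\big)+c\|[\psi_{xx},\zeta_{xx}]\|^2\le C\|[\vp_x,\psi_x,\zeta_x]\|^2+C\nu D^2 .
\end{equation}
Choose $\alpha>0$ small and then $\beta>0$ small, both independent of $\nu$, and set
$$
\CE=\int\eta+W+\alpha\Big(\frac\mu2\|\vp_x\|^2-v_+(\psi,\vp_x)\Big)+\frac{\beta v_+}{2}\big(\|\psi_x\|^2+c_v\|\zeta_x\|^2\big).
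$$
By \eqref{P1}, $\CE\ge c\|[\vp,\psi,\zeta]\|_1^2-C\eps^2$ and $\CE(0)\le C\eps^2$. The combination $\eqref{e0}+\alpha\eqref{e1}+\beta\eqref{e2}$ gives
$$
\frac{d\CE}{dt}+cD^2\le C\nu D^2+C\frac{\eps^2}{\nu^2}(1+t)^{-4/3}+C\eps N(1+t)^{-5/4}.
$$
Now fix $\nu$ so small that the term $C\nu D^2$ is absorbed, and let constants depend on $\nu$ from here on. Integration in time gives
$$
N^2+\int_0^TD^2\,dt\le C\eps^2+C\eps N .
$$
By Young's inequality the left side is at most $C\eps^2$. Together with \eqref{P1} and \eqref{P3}, this proves \eqref{eng}.
\end{proof}

\section{Global existence and large time behavior}

\begin{proof}[Proof of Theorem \ref{main}]
Let $r_0$ and $\tau$ be as in Lemma \ref{lem.loc}. Enlarge $C_1$ so that $\|[\vp,\psi,\zeta](0)\|_1\le C_1\eps$, and choose $\eps_0\le1$ with $(C_1+1)\eps_0<\min\{\nu,r_0\}$. Lemma \ref{lem.loc} gives a solution on $[0,\tau]$.

Suppose that a solution exists on $[0,T]$. As long as \eqref{aps} holds, Proposition \ref{ape} improves it to a strict inequality. By continuity, \eqref{aps} and \eqref{eng} hold on all of $[0,T]$. In particular $\|[\vp,\psi,\zeta](T)\|_1<r_0$, so the solution extends to $[0,T+\tau]$. Hence it is global and satisfies \eqref{eng} for every $T$. Since $\|\hat v\|_1\le C\eps e^{-\lambda t}$, we obtain \eqref{main.bd}.

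Any other solution with the same data agrees with this one on a maximal closed interval starting at $t=0$. The local uniqueness in Lemma \ref{lem.loc} shows that this interval has no finite right endpoint.

It remains to prove \eqref{main.lim}. Let $Y=\|[\vp_x,\psi_x,\zeta_x]\|^2$. By \eqref{lu} and \eqref{lt}, $\|[\psi_t,\zeta_t]\|\le CD$. Therefore
$$
|Y'|=2\big|(\vp_x,\psi_{xx})-(\psi_t,\psi_{xx})-(\zeta_t,\zeta_{xx})\big|\le CD^2 .
$$
So $Y$ and $Y'$ are both integrable on $(0,\infty)$, and $Y(t)\to0$. By \eqref{P3}, also $\|\si_x(t)\|\to0$. The $L^2$ norm of $[\vp,\psi,\zeta,\si]$ stays bounded, so Sobolev's inequality shows that $[\vp,\psi,\zeta,\si]\to0$ uniformly in $x$. The same is true of $\hat v$, and \eqref{main.lim} follows.
\end{proof}

\section{Appendix}
We prove the three auxiliary facts used above. None of them depends on Proposition \ref{ape}. The first concerns the wave.

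\begin{lemma}\label{lem.wave}
For small $\de$, the problem \eqref{diff} has a self-similar solution. For small $\eps$, every such solution satisfies $[V,\Theta,\Phi]=[v_+,\ta_+,\phi_+]+O(\eps)$ and \eqref{wave.bd}.
\end{lemma}

\begin{proof}
Let $\xi=x/\sqrt{1+t}$ and $y=\vartheta'/f(\vartheta)$. The equation in \eqref{diff} becomes $2\ka y'=-\xi(fg)(\vartheta)y$, so
\begin{equation}\label{ode}
\vartheta'(\xi)=y(0)f(\vartheta(\xi))\exp\Big(-\frac1{2\ka}\int_0^\xi s\,(fg)(\vartheta(s))\,ds\Big).
\end{equation}
Thus $\vartheta$ is monotone. While it stays in a fixed small neighborhood of $\ta_+$, we have
$$
c|y(0)|e^{-C\xi^2}\le|\vartheta'(\xi)|\le C|y(0)|e^{-c\xi^2}.
$$
For small $\de$ and $|y(0)|$, the solution with $\vartheta(0)=\ta_-$ is therefore global. The difference $\vartheta(\infty)-\ta_-$ is continuous in $y(0)$, has the same sign and is of comparable size. The intermediate value theorem gives existence.

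Any solution of \eqref{diff} of this form lies between $\ta_-$ and $\ta_+$, and so has $|y(0)|\le C\de$. Differentiating \eqref{ode} gives $|\vartheta^{(k)}|\le C\de e^{-c\xi^2}$ for $1\le k\le3$. Now $v^{cd}$ and $\phi^{cd}$ are smooth functions of $\vartheta$, and
$$
u^{cd}-u_+=\frac1{2\sqrt{1+t}}\int_\xi^\infty s\,(f\circ\vartheta)'(s)\,ds .
$$
Each $\pa_x$ produces a factor $(1+t)^{-1/2}$ and each $\pa_t$ a factor $(1+t)^{-1}$, while $(1+t)^{-m/2}e^{-c\xi^2}\le C_m\om^m$. This proves \eqref{wave.bd} for the uncorrected wave. Finally $\lambda$ is close to $p_+/\mu$, so $\hat v$ and its derivatives are $O(\eps\om^m)$ for each fixed $m$.
\end{proof}

The second concerns the Poisson equation at a fixed time.

\begin{lemma}\label{lem.P}
There is $\nu_0>0$ with the following property. Let $t\ge0$, $\vp\in H^1_0$ and $v=V(\cdot,t)+\vp$, with $\|\vp\|_1+\eps\le\nu\le\nu_0$. Then \eqref{pp} has exactly one solution $\phi=\Phi(\cdot,t)+\si$ with $\si\in H^1_0$. Moreover $\si\in H^2$, and \eqref{P1} and \eqref{P2} hold. Two such pairs $[v,\phi]$ and $[\tilde v,\tilde\phi]$, possibly at different times, satisfy
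\begin{equation}\label{Lip}
\|\phi-\tilde\phi\|_1\le C\|v-\tilde v\|_1 .
\end{equation}
\end{lemma}

\begin{proof}
Fix a compact interval $K\subset(\phi_m,\phi_M)$ with $\phi_+$ in its interior, and extend $p_e|_K$ smoothly to $\R$ with $c\le p_e''\le C$. On $H^1_0$ consider
$$
J(\si)=\int\Big\{\frac{(\Phi_x+\si_x)^2}{2v}+\si+v\big[p_e(\Phi+\si)-p_e(\Phi)\big]\Big\}.
$$
The last two terms in the braces add up to $-(\vp+\hat v)\si/v^{cd}$ plus a quantity between $c\si^2$ and $C\si^2$. Also $\|\Phi_x\|+\|\hat v\|\le C\eps$. Thus $J$ is continuous and strictly convex, and
$$
J(\si)\ge c\|\si\|_1^2-C(\|\vp\|^2+\eps^2),\qquad J(0)\le C\eps^2 .
$$
So $J$ has a minimizer $\si$, and $J(\si)\le J(0)$. Since $W=-J(\si)$, this proves \eqref{P1}. For small $\nu_0$, the function $\phi=\Phi+\si$ takes its values in $K$, so the extension plays no role. The Euler-Lagrange equation is \eqref{pp}. It shows that $E\in H^1$, whence $\phi_x=vE\in H^1$.

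For two pairs, test the difference of the equations with $z=\phi-\tilde\phi\in H^1_0$:
$$
\int\Big\{\frac{z_x^2}{v}+v\big[p_e'(\phi)-p_e'(\tilde\phi)\big]z\Big\}=\int(v-\tilde v)\Big\{\frac{\tilde\phi_xz_x}{v\tilde v}-p_e'(\tilde\phi)z\Big\}.
$$
The left side is at least $c\|z\|_1^2$, and the right side is at most $C\|v-\tilde v\|_1\|z\|_1$. This proves \eqref{Lip}. For $v=\tilde v$, the same identity with the original $p_e$ gives uniqueness without any smallness of $\si$, because $p_e'$ is increasing on $(\phi_m,\phi_M)$.

To prove \eqref{P2}, multiply \eqref{pp} by $v_e(\phi)$:
$$
v_e(\phi)-v=\frac{v_e(\phi)}{v}\Big(\phi_{xx}-\frac{\phi_xv_x}{v}\Big).
$$
Since $v=v_e(\Phi)+\hat v+\vp$ and $v_e(\phi)/v=1+O(\nu)$, this says that
$$
\vp=v_e(\phi)-v_e(\Phi)-\si_{xx}+h,\qquad|h|\le C\big(\nu|\si_{xx}|+\eps\om^2+|\si_xv_x|+\eps|\vp_x|\big).
$$
As $\|v_x\|\le C\nu$, we get $\|h\|\le C\nu(\|\si_x\|_1+\|\vp_x\|)+C\eps(1+t)^{-3/4}$. Take the inner product of the equation for $\vp$ with $-\si_{xx}$. Both $\vp$ and $\si$ vanish at $x=0$, so
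$$
(\vp_x,\si_x)=\|\si_{xx}\|^2+\int v_e'(\phi)\si_x^2+\int\big[v_e'(\phi)-v_e'(\Phi)\big]\Phi_x\si_x-(h,\si_{xx}).
$$
Here $v_e'(\phi)\ge c$, and the third term is $O(\eps\|\om\si\|\|\si_x\|)=O(\eps\|\si_x\|^2)$ by \eqref{hardy}. Hence $(\vp_x,\si_x)\ge c\|\si_x\|_1^2-C\|h\|^2$, which gives \eqref{P2} for small $\nu_0$.
\end{proof}

The third is local solvability.

\begin{lemma}\label{lem.loc}
There are $r_0,\tau>0$ with the following property. Let $\eps\le r_0$ and $t_0\ge0$, and let $[\vp,\psi,\zeta](t_0)\in H^1_0\times H^1\times H^1_0$ have norm at most $r_0$. Then \eqref{pv}--\eqref{pbc} has a solution on $I=[t_0,t_0+\tau]$. Any two solutions with these data agree near $t_0$.
\end{lemma}

\begin{proof}
Let $\tau\le1$ and $2r_0\le r\le\nu_0/3$. Let $X$ be the Banach space of pairs
$$
[\psi,\zeta]\in C(I;H^1\times H^1_0)\cap L^2(I;H^2)\quad\text{with }\psi_x(0,t)=0,
$$
normed by the sum of the two norms, and let $B$ be its closed ball of radius $r$. For $[\psi,\zeta]\in B$ put $\vp=\vp(t_0)+\int_{t_0}^t\psi_x\,ds$. Then $\vp\in C(I;H^1_0)$ and $\|\vp\|_1\le2r$, so Lemma \ref{lem.P} defines $\si\in C(I;H^1_0)$. Write \eqref{pu}, \eqref{pt} as
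\begin{equation}\label{heat}
\Big[\psi_t-\frac{\mu}{v_+}\psi_{xx},\ \zeta_t-\frac{\ka}{c_vv_+}\zeta_{xx}\Big]=\CN[\psi,\zeta].
\end{equation}
For a given right side $n\in L^2(I;L^2)$, these Neumann and Dirichlet heat equations have a unique solution in $X$ with the given data. Its norm is at most $C(r_0+\|n\|_{L^2(I;L^2)})$, and the difference of two solutions obeys the same bound without $r_0$. This follows from even and odd reflection and the Fourier transform, with $C$ independent of $\tau\le1$.

Each term of $\CN$ is a smooth function of $[v,\ta]$ and the wave, multiplied by one of the following:
\begin{itemize}
\item a first derivative of $\vp,\psi,\zeta$ or $\si$, or a derivative of the wave;
\item $\psi_{xx}$ or $\zeta_{xx}$, in which case the coefficient is $O(r)$;
\item one of the products $u_xv_x$, $\ta_xv_x$, $u_x^2$.
\end{itemize}
In the products, estimate the first factor in $L^\infty$ and the second, which has norm $O(r)$, in $L^2$. Let $\Delta$ denote the difference between quantities belonging to two elements of $B$, and let $m(t)$ be the sum of the $H^2$ norms of these elements. Using \eqref{Lip} for $\Delta\si$, we find
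$$
\|\Delta\CN\|\le Cr\|\Delta[\psi,\zeta]\|_2+C(1+m(t))\|\Delta[\vp,\psi,\zeta]\|_1 .
$$
Since $\|m\|_{L^2(I)}\le2r$ and $\|\Delta\vp\|_1\le\|\Delta[\psi,\zeta]\|_X$, it follows that
$$
\|\Delta\CN\|_{L^2(I;L^2)}\le C(r+\sqrt\tau)\|\Delta[\psi,\zeta]\|_X .
$$
Also $\|\CN[0,0]\|_{L^2(I;L^2)}\le Cr_0$, by \eqref{wave.bd} and \eqref{P1}. Choose $r$ and $\tau$ small, and then $r_0$ small compared with $r$. The map defined by \eqref{heat} is then a contraction of $B$ into itself, and its fixed point is the required solution.

On a sufficiently short interval, any solution with these data lies in the corresponding ball $B$. The contraction estimate also holds on that interval, which gives uniqueness near $t_0$.
\end{proof}

\end{document}
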